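\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\H{\mathbb H}\def\P{\mathbb P}\def\EE{\mathbb E}
\def\E{\mathscr E}\def\D{\mathscr D}\def\G{\mathscr G}\def\V{\mathcal V}\def\W{\mathcal W}
\def\d{\mathrm d}\def\e{\mathrm e}\def\vv{\varepsilon}
\def\<{\langle}\def\>{\rangle}\def\pt{/\!/}
\def\Ric{\operatorname{Ric}}\def\ad{\operatorname{ad}}\def\Id{\mathrm{Id}}
\def\g{\mathfrak g}\def\p{\mathfrak p}\def\k{\mathfrak k}

\title{\bf Singular transition kernels and deterministic bridges on path space over a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the O-U process on path space over a complete and stochastically complete Riemannian manifold. If the curvature tensor is not zero at the base point, then the transition kernels from a path and from its image under a generic Cameron-Martin flow are mutually singular at all times. So the O-U semigroup satisfies no Bakry-\'Emery estimate, no reverse Poincar\'e inequality, no Harnack or log-Harnack inequality, and no Bismut formula with square integrable weight. Over a locally symmetric space without Euclidean factor, such as a sphere or a hyperbolic space, we prove that the states of the process at two times determine its whole trajectory between them.
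\end{abstract}

\section{Introduction}

Let $M$ be a connected $n$-dimensional Riemannian manifold, complete and stochastically complete. Fix $o\in M$ and an orthonormal frame $u_o$ at $o$. We give
$$C_o(M):=\{\gamma\in C([0,1];M):\gamma(0)=o\}$$
the uniform topology and the law $\mu$ of the Brownian motion generated by $\frac12\Delta$. Let $U_t(\gamma)$ be the horizontal lift starting from $u_o$, let $w_t(\gamma)\in\R^n$ be the anti-development, and let $\H$ be the Cameron-Martin space of $\R^n$-valued paths. For $F(\gamma)=f(\gamma(t_1),\dots,\gamma(t_m))$ with $f$ bounded and Lipschitz, put
$$D_hF=\<DF,h\>_\H:=\sum_{i=1}^m\<\nabla_if,U_{t_i}h(t_i)\>,\qquad \E(F,F):=\int\|DF\|_\H^2\,\d\mu .$$
Chen and Wu \cite{CW} showed, with no condition on the curvature, that $\E$ is closable and that its closure $(\E,\D(\E))$ is a quasi-regular local Dirichlet form. For compact $M$ this goes back to \cite{DR}. The associated conservative diffusion $(X_s)_{s\ge0}$ on $C_o(M)$ is the O-U process, and we always start it from $\mu$. We write $L$ for its generator, $T_s=\e^{sL}$ for its semigroup and $T_s(\gamma,\cdot)$ for the law of $X_s$ given $X_0=\gamma$.

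The role of the translation by $h\in\H$ is played by the flow $(\Phi^{\vv h})_{\vv\in\R}$ defined by
\begin{equation}\label{flow}
\partial_\vv(\Phi^{\vv h}\gamma)(t)=U_t(\Phi^{\vv h}\gamma)h(t),\qquad \Phi^0\gamma=\gamma .
\end{equation}
It exists and leaves $\mu$ quasi-invariant, see \cite{D1,Hsu1,ES} for compact $M$ and \cite{HO} in general.

Functional inequalities for the measure $\mu$ resemble those of the flat case. For bounded Ricci curvature the Poincar\'e and log-Sobolev inequalities hold \cite{F,AE,Hsu3,CHL}, and their sharp forms characterize the bound \cite{Na}. For unbounded curvature see \cite{W2,CW}.

Much less is known about inequalities for the semigroup. If $M=\R^n$, Mehler's formula shows that $T_s(\gamma,\cdot)$ and $T_s(\gamma+h,\cdot)$ are equivalent. It also gives the gradient estimate of Bakry and \'Emery \cite{BE}, a Bismut formula, and the Harnack and log-Harnack inequalities of Wang \cite{W1,W3}. A curvature theory of path space, with Weitzenb\"ock and commutation formulae, was developed by Cruzeiro and Malliavin \cite{CM1,CM2} and by Cruzeiro and Zhang \cite{CZ}. The natural question is whether the flat estimates survive over a curved manifold, at least over a sphere or a Ricci-flat manifold. We show that they do not, because already the equivalence of the kernels is lost. Let $R$ denote the curvature tensor of $M$.

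\begin{thm}\label{t1}
Suppose $R_o\ne0$. There is a dense $G_\delta$ set $\G\subset\H$, whose complement is a linear subspace, such that for every $h\in\G$ and every $\tau>0$,
$$T_\tau(\Phi^h\gamma,\cdot)\ \perp\ T_\tau(\gamma,\cdot)\qquad\text{for $\mu$-a.e. }\gamma .$$
\end{thm}

\begin{cor}\label{cor}
Suppose $R_o\neq0$, and let $\tau>0$, $h\in\G$. Each of the following statements is false.

(1) There is $C\in L^2(\mu)$ such that $|D_hT_\tau F|\le C\|F\|_\infty$ a.e.\ for every bounded $F$.

(2) There is a constant $C$ such that
$$\|DT_sF\|_\H^2\le C\,T_s\|DF\|_\H^2,\qquad F\in\D(\E),\ 0<s\le\tau .$$

(3) There are a finite function $C$ and $p>1$ such that $(T_\tau F)^p\circ\Phi^h\le C\,T_\tau F^p$ a.e.\ for every bounded $F\ge0$.

(4) There is a finite function $C$ such that $(T_\tau\log F)\circ\Phi^h\le\log T_\tau F+C$ a.e.\ for every bounded $F\ge1$.
\end{cor}

Item (1) rules out the reverse Poincar\'e inequality, and every Bismut formula $D_hT_\tau F(X_0)=\EE[F(X_\tau)N\,|\,X_0]$ with $N\in L^2$. Item (2) rules out every Bakry-\'Emery lower curvature bound. In particular, \emph{if path space has such a bound for every base point, then $M$ is flat.}

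The reason is that two states of the process contain a great deal of information about the motion between them. Over the model spaces they contain all of it.

\begin{thm}\label{t2}
Suppose $M$ is locally symmetric and its universal cover has no Euclidean factor. For every $\tau>0$ there is a Borel map
$$\Lambda_\tau:C_o(M)\times C_o(M)\to C([0,\tau];C_o(M))$$
such that $(X_s)_{0\le s\le\tau}=\Lambda_\tau(X_0,X_\tau)$ almost surely.
\end{thm}

This covers spheres, hyperbolic spaces and compact semisimple Lie groups with bi-invariant metrics. In these cases $X$ is a reversible diffusion satisfying a log-Sobolev inequality, and yet its bridges are deterministic. Over $\R^n$ they are non-degenerate Gaussian processes. We do not know whether Theorem \ref{t2} extends to general curved manifolds.

The idea is as follows. For fixed $t$, consider the curve $s\mapsto X_s(t)$ in $M$. The covariation in $t$ of $X_0$ and $X_\tau$ reveals the parallel transport along this curve. The covariation of that parallel transport with $X_0$ reveals a curvature integral along the curve, and the procedure can be repeated for ever. For short curves these quantities determine all moments of the velocity, which gives Theorem \ref{t1}. Over a symmetric space they determine the monodromy of a Lax pair, which gives Theorem \ref{t2}.

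It is known that the Cameron-Martin directions on path space are not closed under Lie brackets \cite{CM1,D2}. In finite dimensions such non-integrability destroys curvature bounds \cite{RS}, but weaker estimates survive: (2) holds on the Heisenberg group \cite{DM}, and the reverse Poincar\'e inequality holds on Carnot groups \cite{BB}. The two-parameter view of an O-U process is due to Norris \cite{No}, and a Harnack-Bismut inequality for the semigroup of Norris was announced in \cite{CM3}. We work only with the semigroup of $\E$, and make no assertion about that note.

Several ideas are borrowed. Reading an integrand from a rough signal is the principle of the Doob-Meyer decomposition, cf.\ \cite{FS}, and iterated Lie derivatives are the usual tool of observability theory \cite{HK}. Our Lax pair is of the type introduced by Pohlmeyer \cite{P}, with a variable spectral parameter as in \cite{BZ}, and we invert it by the Liouville argument of inverse scattering. Lemma \ref{inj} is related to the theorem of \cite{LQ} that the full signature determines a Brownian path.

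In Section 2 we describe what can be recovered from two states of the process. Section 3 proves Theorem \ref{t1} and Corollary \ref{cor}, and Section 4 proves Theorem \ref{t2}. The Appendix contains a localization lemma.

\section{The recovery of functionals from two states}

Fix $\tau>0$ and $h\in\H$. For $s\in I:=[-1,\tau]$ put
$$k_s:=\e^{-(s\vee0)},\qquad Y_s:=\begin{cases}\Phi^{-sh}X_0,&s\le0,\\ X_s,&s\ge0,\end{cases}\qquad c^t_s:=Y_s(t).$$
Thus $c^t$ is a curve from $(\Phi^hX_0)(t)$ to $X_\tau(t)$. All stochastic calculus is in the variable $s$, for the filtration $\sigma(X_r:0\le r\le s\vee0)$. Parallel transport along a curve, from time $-1$ to time $s$, is denoted by $\pt_s$.

We identify $M$ with its image under a smooth closed embedding $\iota:M\to\R^d$. Let $P_x:\R^d\to T_xM$ be the Euclidean projection, and let $\Pi:=\nabla\d\iota$ be the Hessian of $\iota$. Our convention is $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$.

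By Lemma \ref{loc}, on an event of probability arbitrarily close to $1$, the process $Y$ agrees in law with the corresponding process over a closed manifold. So estimates in probability need only be proved for closed $M$. In that case we use two standard facts, see \cite{D1,Hsu1,ES} and \cite[Chapter 8]{Hsu2}.

\begin{enumerate}
\item[(F1)] The density of $(\Phi^h)_*\mu$ is bounded in $L^2(\mu)$, uniformly for $h$ in bounded sets.
\item[(F2)] The covariant derivative of $U_t$ along the flow \eqref{flow} is $U_t\int_0^tR_r(\circ\d w_r,h(r))$, and the adjoint of $D_h$ is $-D_h+\int_0^1\<h'(r)+\frac12\Ric_rh(r),\d w_r\>$. Here $R_r$ and $\Ric_r$ are read in the frame $U_r$.
\end{enumerate}

Let $M$ be closed, $f\in C^\infty(M)$ and $F=f(\gamma(t))$. Then $DF=\sum_{j=1}^n(D_{h_j}F)h_j$ with $h_j=t^{-1/2}(\cdot\wedge t)e_j$. So (F2) gives the known formula (cf.\ \cite{K})
$$LF=t\Delta f(\gamma(t))+\d f(U_tA_t),\quad A_t:=-w_t-\frac12\int_0^1(r\wedge t)\Ric_r\d w_r+\int_0^tr\Ric_r\circ\d w_r .$$
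The martingale parts of $F(X_s)$ and $G(X_s)$ have bracket $2\<DF,DG\>_\H(X_s)\d s$. Hence, with $u_s:=U_t(Y_s)$, the curve $c^t$ is a semimartingale satisfying
\begin{equation}\label{sde}
\begin{split}
\d c^t_s&=\d^Ic^t_s+1_{\{s>0\}}\,t\Delta\iota(c^t_s)\d s,\\
\d^Ic^t_s&:=\begin{cases}-u_sh(t)\d s,&s<0,\\ \sqrt2\,u_s\d B_s(t)+u_sA_t(X_s)\d s,&s>0,\end{cases}
\end{split}
\end{equation}
where the $B(t)$ are $\R^n$-valued martingales with $\d\<B(t),B(t')\>_s=(t\wedge t')\Id\,\d s$.

For a continuous semimartingale $Z$ on $I$, let $\|Z\|$ be the sum of $|Z_{-1}|$, the square root of its quadratic variation and the total variation of its drift. For a family of semimartingales we write $Z=O(\vv)$ if $\|Z\|/\vv$ is bounded in probability, and $Z=o(\vv)$ if it tends to $0$ in probability. The following rules, and their versions with $o$, will be used.

\begin{enumerate}
\item[(S1)] If $Z=O(\vv)$ and $Z'=O(\vv')$, then $\sup|Z|=O(\vv)$, and $ZZ'$ and $\int Z\circ\d Z'$ are $O(\vv\vv')$. A smooth function of an $O(1)$ family is $O(1)$.
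\item[(S2)] If $\d Z=\d K\,Z+\d N$ in the It\^o or Stratonovich sense, with $K=O(1)$, $N=O(\vv)$ and $Z_{-1}=O(\vv)$, then $Z=O(\vv)$.
\end{enumerate}
Rule (S1) follows by stopping from It\^o's formula and the Burkholder-Davis-Gundy inequality. For (S2), stopping and Gronwall's lemma show that the stochastic exponential of $K$ and its inverse are $O(1)$, and one then varies the constants.

The first lemma says that the increments in $t$ form a flat O-U process in a parallel frame.

\begin{lem}\label{inc}
Let $M$ be closed and $t\in(0,1)$. Put $v^\delta_s:=u_s\,(w_{t+\delta}-w_t)(Y_s)$, $B^\delta:=B(t+\delta)-B(t)$ and
$$\eta^\delta_s:=k_s\pt_s\Big(v^\delta_{-1}+\sqrt2\int_0^{s\vee0}\e^r\pt_r^{-1}u_r\,\d B^\delta_r\Big).$$
Then $\eta^\delta=O(\sqrt\delta)$ and $c^{t+\delta}-c^t=\eta^\delta+o(\sqrt\delta)$ as $\delta\downarrow0$.
\end{lem}

\begin{proof}
The first assertion is clear. Write $\xi:=c^{t+\delta}-c^t$, $v:=v^\delta$ and $u'_s:=U_{t+\delta}(Y_s)$. The stochastic Taylor formula on the frame bundle and the definition of $A_t$ give
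\begin{equation}\label{tay}
\begin{split}
&f(c^{t+\delta})-f(c^t)=\d f(v)+\mathrm{err},\qquad u'-u=\Pi(v,u\,\cdot)+\mathrm{err},\\
&u(A_{t+\delta}-A_t)=-v+t\Ric v+\mathrm{err},
\end{split}
\end{equation}
for smooth $f$. Each error is a function of the path $Y_s$ whose $L^p(\mu)$ norm is at most $C_p\delta$, for every $p<\infty$. By stationarity and (F1), the same bounds hold in $L^p(\P)$, uniformly in $s\in I$.

Let $\Delta\d\iota$ be the rough Laplacian of $\d\iota$. Define a matrix-valued semimartingale $K$ by
$$\d K\,a:=\Pi(Pa,\d^Ic^t)+1_{\{s>0\}}\big(t(\Delta\d\iota)(Pa)-Pa\big)\d s,\qquad a\in\R^d .$$
Since $B^\delta$ is orthogonal to $B(t)$, It\^o's formula for parallel transport gives
$$\d\eta^\delta=\d K\,\eta^\delta+1_{\{s>0\}}\sqrt2\,u\,\d B^\delta .$$

Now subtract the equations \eqref{sde} at $t+\delta$ and $t$. For $s>0$ the martingale part of $\d\xi$ is
$$\sqrt2\,\big(u\,\d B^\delta+(u'-u)\d B(t)+(u'-u)\d B^\delta\big),$$
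and the integral of the last term is $O(\delta)$. By \eqref{tay}, the drift is
$$\Pi(v,uA_t)+t\,\d(\Delta\iota)(v)+t\Ric v-v+\mathrm{err}.$$
By the Weitzenb\"ock formula, $\d(\Delta\iota)(v)+\Ric v=(\Delta\d\iota)(v)$. For $s<0$ we have
$$\dot\xi=\Pi(v,-uh(t))-u'\big(h(t+\delta)-h(t)\big)+\mathrm{err},$$
and $|h(t+\delta)-h(t)|=o(\sqrt\delta)$ because $h\in\H$. Finally $v=P\xi+\mathrm{err}$. Altogether,
$$\d\xi=\d K\,\xi+1_{\{s>0\}}\sqrt2\,u\,\d B^\delta+\d N,\qquad N=o(\sqrt\delta),\quad \xi_{-1}-\eta^\delta_{-1}=O(\delta).$$
Apply (S2) to $\xi-\eta^\delta$.
\end{proof}

A \emph{holonomy functional} of a semimartingale $(c_s)_{s\in I}$ in $M$ is one of the form
$$\Theta(c)=\ell(c_\tau)Z_\tau,\qquad \d Z=\omega(\circ\d c,\d k)Z,\quad Z_{-1}=z(c_{-1}).$$
Here $\omega$ is a smooth matrix-valued $1$-form on $M\times(0,\infty)$, evaluated along $(c_s,k_s)$, and $z$, $\ell$ are smooth column and row vectors on $M$. These functionals form a vector space which contains $\varphi(c_\tau)$ for every $\varphi\in C^\infty(M)$. Linear equations in a vector bundle with connection are included, by embedding the bundle in a trivial one.

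Extend $\omega,z,\ell$ smoothly off $M$, and put $K:=\int\omega(\circ\d c,\d k)$. For an $\R^d$-valued semimartingale $\xi$, define the linearization
\begin{equation}\label{lin}
\begin{split}
&\Theta'(c)\xi:=\d\ell(\xi_\tau)Z_\tau+\ell(c_\tau)Z'_\tau,\qquad \d Z'=\circ\d K\,Z'+\circ\d K'\,Z,\\
&Z'_{-1}=\d z(\xi_{-1}),\qquad K':=\int(\partial_\xi\omega)(\circ\d c,\d k)+\int\omega(\circ\d\xi,0).
\end{split}
\end{equation}
For a smooth vector field $E$ on $M$, set
$$\V_E\Theta(c):=\Theta'(c)\big(k\,\pt E(c_{-1})\big).$$
On curves of class $H^1$ this is the derivative of $\Theta$ along the vector field $(\V_Ec)_s=k_s\pt_sE(c_{-1})$. By the Wong-Zakai theorem, identities between holonomy functionals can be checked on such curves.

\begin{lem}\label{hol}
(1) $\V_E\Theta$ is a holonomy functional.

(2) If $c=O(1)$ and $\xi=O(\vv)$, then $\Theta'(c)\xi=O(\vv)$, and likewise with $o$. If moreover $\vv\le1$ and $c+\xi$ lies in $M$, then $\Theta(c+\xi)=\Theta(c)+\Theta'(c)\xi+O(\vv^2)$.
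\end{lem}

\begin{proof}
(1) The field $V=k\pt E(c_{-1})$ solves the linear equation $\d V=\Pi(PV,\circ\d c)+V\d k/k$. So $V\otimes Z$ solves a linear equation. By \eqref{lin} with $\xi=V$, so does the pair $(Z',V\otimes Z)$.

(2) The first assertion follows from (S1) and (S2). Let $\tilde K,\tilde Z$ correspond to $c+\xi$. Taylor's formula and (S1) give $\tilde K-K=K'+O(\vv^2)$. We have
$$\d(\tilde Z-Z)=\circ\d K\,(\tilde Z-Z)+\circ\d(\tilde K-K)\,\tilde Z .$$
So (S2) gives first $\tilde Z-Z=O(\vv)$, and then $\tilde Z-Z-Z'=O(\vv^2)$.
\end{proof}

We call a holonomy functional $\Theta$ \emph{observable} if for every $t\in(0,1)$ there is a Borel function $\Gamma_t$ on $C_o(M)^2$ such that
$$\Theta(c^t)=\Gamma_t(Y_{-1},X_\tau)\quad\text{a.s.},$$
both for the given $h$ and for $h=0$, with the same $\Gamma_t$. Clearly $\varphi(c_\tau)$ is observable. The next result holds for general $M$ and is the basis of both theorems.

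\begin{prp}\label{key}
If $\Theta$ is observable, then so is $\V_E\Theta$.
\end{prp}

\begin{proof}
Fix $t$, and put $\delta_i:=4^{-i}$, $g_i:=\delta_i^{-1/2}v^{\delta_i}_{-1}$ and $e:=E(c^t_{-1})$. For large $l$ let
$$S_{m,l}:=\frac1m\sum_{i=l+1}^{l+m}\<g_i,e\>\,\frac{\Theta(c^{t+\delta_i})-\Theta(c^t)}{\sqrt{\delta_i}} .$$
This is a Borel function of $(Y_{-1},X_\tau)$, the same for $h$ and for $0$. We claim that in both cases
\begin{equation}\label{lln}
\lim_{m\to\infty}\limsup_{l\to\infty}\P\big(|S_{m,l}-\V_E\Theta(c^t)|>\vv\big)=0,\qquad\vv>0 .
\end{equation}
Then a suitable sequence $S_{m_j,l_j}$ converges to $\V_E\Theta(c^t)$ almost surely in both cases, which proves the proposition.

To prove \eqref{lln} we may assume that $M$ is closed, cutting off $\omega,z,\ell,E$ outside a large ball. The weights $\<g_i,e\>$ are known at time $s=-1$, so they commute with the stochastic integrals. By Lemmas \ref{inc} and \ref{hol}, for fixed $m$ and $l\to\infty$,
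$$S_{m,l}=\Theta'(c^t)\bar\eta+o(1),\qquad \bar\eta_s:=k_s\pt_s\Big(\bar v+\sqrt2\int_0^{s\vee0}\e^r\pt_r^{-1}u_r\,\d\bar B_r\Big),$$
where
$$\bar v:=\frac1m\sum_i\<g_i,e\>g_i,\qquad \bar B:=\frac1m\sum_i\<g_i,e\>\delta_i^{-1/2}B^{\delta_i}.$$
When the path $Y_{-1}$ has law $\mu$, the vectors $U_t^{-1}g_i$ are jointly Gaussian and independent of $U_t$, with covariances $2^{-|i-j|}\Id$. So $\bar v-e$ has $L^2$ norm at most $Cm^{-1/2}$. The quadratic variation of $\bar B$ is at most $Cm^{-2}\sum_{i,j}2^{-|i-j|}|g_i||g_j|$, which has $L^2$ norm at most $C/m$. By (F1), the same bounds hold in $L^1$ when $Y_{-1}$ has law $(\Phi^h)_*\mu$. Thus $\bar\eta-k\pt e=O(m^{-1/2})$ uniformly in $l$, and \eqref{lln} follows from Lemma \ref{hol}(2).
\end{proof}

\section{Functional inequalities}

In this section $R_o\ne0$, and the constant curve at $o$ is also denoted by $o$. Choose vector fields $E_1,E_2$ with $J:=R_o(E_1,E_2)\neq0$, and a unit vector $a$ in the range of $J$.

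\begin{lem}\label{mom}
For every $\tau>0$ and every integer $m\ge0$ there is a holonomy functional $\Theta_m$, observable for every $h$, such that $\Theta_m(o)=0$ and
\begin{equation}\label{dif}
\Theta_m'(o)y=\int_{-1}^\tau k_s^{2m+1}\,\d\<a,y_s\>
\end{equation}
for every $T_oM$-valued semimartingale $y$.
\end{lem}

\begin{proof}
By Proposition \ref{key}, the operator
$$\W:=\V_{E_1}\V_{E_2}-\V_{E_2}\V_{E_1}-\V_{[E_1,E_2]}$$
preserves observability. We compute it as a vector field on $H^1$ curves. Write $V_i(s):=\pt_sE_i(c_{-1})$. The covariant derivative of $V_2(s)$ along $\V_{E_1}$ is
$$\pt_s\Big(\nabla_{E_1}E_2+\int_{-1}^sk_r\pt_r^{-1}R(\dot c_r,V_1)V_2\,\d r\Big).$$
Antisymmetrizing and using the first Bianchi identity, we get
$$(\W c)_s=-k_s\pt_s\int_{-1}^sk_r\pt_r^{-1}R(V_1,V_2)\dot c_r\,\d r .$$
So $\W$ vanishes at $o$, and its linearization there is $-JQ$, where $(Qy)_s:=k_s\int_{-1}^sk_r\,\d y_r$. Consequently, for $j\ge1$, the functional $\W^j[\varphi(c_\tau)]$ vanishes at $o$ and has differential
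$$y\mapsto\d\varphi_o\big((-J)^j(Q^jy)_\tau\big).$$
Being skew, $J$ is invertible on its range. We can therefore choose $\varphi$, depending on $j$, so that this differential is $\<a,(Q^jy)_\tau\>$.

By Fubini's theorem, $(Q^jy)_\tau=\int p_j(k_s)\d y_s$, where
$$p_1(x)=k_\tau x,\qquad p_{j+1}(x)=x^2p_j(x)+x\int_x^{k_\tau}p_j(x')\d x' .$$
The recursion sends $x^i$ to $\frac i{i+1}x^{i+2}+\frac{k_\tau^{i+1}}{i+1}x$. So $p_j$ is an odd polynomial of degree exactly $2j-1$, and $x^{2m+1}$ is a linear combination of $p_1,\dots,p_{m+1}$. Let $\Theta_m$ be the same combination of the functionals above. Both sides of \eqref{dif} are integrals of $y$ against deterministic coefficients, so the identity passes from $H^1$ curves to semimartingales.
\end{proof}

The weight $k^{2m+1}$ equals $1$ on $[-1,0]$, where the path follows the flow, and it is small in $L^2(0,\tau)$, where the path diffuses. So $\Theta_m$ detects the flow.

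\begin{proof}[Proof of Theorem \ref{t1}]
(a) We first show that for all $\tau,m,j$ and $\vv>0$,
\begin{equation}\label{det}
\limsup_{t\downarrow0}\sup_{\|h\|_\H\le j}\P\Big(\big|\Theta_m(c^t)+\<a,u_oh(t)\>\big|>\vv\sqrt t\Big)\le\frac4{(2m+1)\vv^2}.
\end{equation}
The right side does not depend on $M$, so we may assume that $M$ is closed. All estimates in this step are uniform for $\|h\|_\H\le j$.

We have $|h(t)|\le j\sqrt t$. In every $L^p(\mu)$ we have $U_t\to u_o$ and $t^{-1/2}(A_t+w_t)\to0$. So \eqref{sde} and (F1) show that $\xi:=c^t-o$ is $O(\sqrt t)$. Also $\xi-P_o\xi=O(t)$, since it is a smooth function of $c^t$ vanishing to second order at $o$. By Lemmas \ref{hol} and \ref{mom},
$$\Theta_m(c^t)=\int_{-1}^\tau k^{2m+1}\d\<a,P_o\xi\>+O(t).$$
Inserting \eqref{sde}, we find that $\Theta_m(c^t)+\<a,u_oh(t)\>$ equals
$$\sqrt2\int_0^\tau k_s^{2m+1}\<a,u_o\d B_s(t)\>-\int_0^\tau k_s^{2m+1}\<a,u_ow_t(X_s)\>\d s+o(\sqrt t).$$
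Each of the two integral terms has $L^2$ norm at most $\sqrt{t/(2m+1)}$. Chebyshev's inequality gives \eqref{det}.

(b) By \eqref{det} we can choose $m_j$ and then $t_j\in(0,1)$ such that
$$\P\Big(\big|\Theta_{m_j}(c^{t_j})+\<a,u_oh(t_j)\>\big|>4^{-j}\sqrt{t_j}\Big)\le2^{-j}$$
for all $\|h\|_\H\le j$ and $\tau\in\{1,\dots,j\}$. Put
$$L_j(h):=2^jt_j^{-1/2}\<a,u_oh(t_j)\>,\qquad \G:=\Big\{h\in\H:\sup_j|L_j(h)|=\infty\Big\}.$$
The linear functional $L_j$ has norm $2^j$. By the Banach-Steinhaus theorem $\G$ is a dense $G_\delta$, and its complement is a linear subspace.

(c) Let $\tau$ be an integer. By the Borel-Cantelli lemma, for every $h\in\H$,
$$2^jt_j^{-1/2}\Theta_{m_j}(c^{t_j})+L_j(h)\to0\quad\text{a.s.}$$
So the sequence $2^jt_j^{-1/2}\Theta_{m_j}(c^{t_j})$ is a.s.\ bounded when $h=0$ and a.s.\ unbounded when $h\in\G$. By observability, it is the same Borel function of $(Y_{-1},X_\tau)$ in the two cases. Hence, for $h\in\G$, the laws of $(X_0,X_\tau)$ and $(\Phi^hX_0,X_\tau)$ are mutually singular. By the Markov property their total variation distance is non-increasing in $\tau$, so they are singular for every $\tau>0$.

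Take a Borel set $\mathbf S$ which is full for the first law and null for the second, and let $\mathbf S_\gamma:=\{\sigma:(\gamma,\sigma)\in\mathbf S\}$. For a.e.\ $\gamma$ we have $T_\tau(\gamma,\mathbf S_\gamma)=1$ and $T_\tau(\gamma,\mathbf S_{\Phi^h\gamma})=0$. By quasi-invariance, the first identity also gives $T_\tau(\Phi^h\gamma,\mathbf S_{\Phi^h\gamma})=1$ a.e. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\mathscr A$ be a countable algebra generating the Borel sets of $C_o(M)$.

(1) For $G\in\D(\E)$ and $\vv>0$ we have
$$G(\Phi^{\vv h}\gamma)-G(\gamma)=\int_0^\vv(D_hG)(\Phi^{rh}\gamma)\d r\quad\text{a.e.}$$
This is clear for cylinder functions. It extends by closure, using (F1) on the sets of paths which stay in a fixed ball. For the same reason $\int_0^1C(\Phi^{rh}\gamma)\d r<\infty$ a.e. Taking $G=T_\tau1_{\mathbf B}$, statement (1) would give
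$$\sup_{\mathbf B\in\mathscr A}\big|T_\tau(\Phi^{\vv h}\gamma,\mathbf B)-T_\tau(\gamma,\mathbf B)\big|\le\int_0^\vv C(\Phi^{rh}\gamma)\d r .$$
Along $\vv=1/j$ the right side tends to $0$ a.e. The left side equals $1$, because $\vv h\in\G$.

(2) For bounded $F$, statement (2) would give
$$\|F\|_\infty^2\ge T_\tau F^2-(T_\tau F)^2=2\int_0^\tau T_s\|DT_{\tau-s}F\|_\H^2\,\d s\ge\frac{2\tau}C\|DT_\tau F\|_\H^2,$$
and hence (1).

(3), (4) For a.e.\ $\gamma$ the inequality would hold for all the functions $1_{\mathbf B}$, respectively $1+j1_{\mathbf B}$, with $\mathbf B\in\mathscr A$ and $j\in\mathbb N$. By Theorem \ref{t1} we can choose $\mathbf B\in\mathscr A$ with $T_\tau(\Phi^h\gamma,\mathbf B)\ge\frac12$ and $T_\tau(\gamma,\mathbf B)\le\frac1j$. This gives $2^{-p}\le C(\gamma)/j$, respectively $\frac12\log(1+j)\le\log2+C(\gamma)$. Both fail for large $j$.
\end{proof}

\section{The bridges over a locally symmetric space}

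Let $M$ be as in Theorem \ref{t2}, and take $h=0$. We recall some facts from \cite[Chapters IV and V]{He}. Put $\p_x:=T_xM$ and $\k_x:=\mathrm{span}\{R_x(a,b):a,b\in\p_x\}$. Then $\g_x:=\k_x\oplus\p_x$ is a semisimple Lie algebra, with $[a,b]=-R(a,b)$, $[K,a]=Ka$ and the commutator on $\k_x$. The Levi-Civita connection induces a connection on the bundle $\g$ which preserves the bracket and has curvature $-\ad[a,b]$. Each $\g_x$ is the sum of two ideals $\g_c$ and $\g_{nc}$. For a suitable inner product, every $\ad a$ with $a\in\p_x$ is skew on $\g_c$ and symmetric on $\g_{nc}$.

For complex $\vv$ with $0<|\vv|<1$ and for $0<x\le1$, set
$$\lambda(x):=\vv x(1+\vv^2x^2)^{-1/2},\qquad \nu(x):=\vv^{-1}(1+\vv^2x^2)^{1/2}.$$
These satisfy
\begin{equation}\label{ln}
\lambda(x)\nu(x)=x,\qquad\nu'(x)=\lambda(x).
\end{equation}
Along a curve $c$, let $\Psi_s:\g^\C_{c_s}\to\g^\C_{c_{-1}}$ solve the covariant equation
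$$\nabla\Psi=\lambda(k_s)\,\Psi\ad(\circ\d c_s),\qquad\Psi_{-1}=\Id .$$
Expand $\Psi_\tau=\sum_{m\ge0}\vv^m\Psi^{(m)}$. The Taylor coefficients solve a triangular linear system. So the entries of each $\Psi^{(m)}$, taken between smooth sections of $\g$ and $\g^*$, are holonomy functionals.

\begin{lem}\label{lax}
The entries of every $\Psi^{(m)}$ are observable.
\end{lem}

\begin{proof}
Take an $H^1$ curve $c$, put $V_s:=\pt_sE(c_{-1})$, and let $\Psi'_s$ be the covariant derivative of $\Psi_s$ along $\V_E$. The variation field is $kV$, and $\nabla_s(kV)=\dot kV$. Commuting the two derivatives gives
$$\nabla_s\Psi'=\lambda\Psi'\ad\dot c+\Psi\ad\big(\lambda\dot kV+k[\dot c,V]\big),\qquad\Psi'_{-1}=0 .$$
By \eqref{ln}, $\nu(k_s)\Psi_s\ad V_s$ solves the same differential equation, while $\ad E(c_{-1})\,\Psi_s$ solves the homogeneous one. So we obtain the Lax equation
\begin{equation}\label{laxeq}
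\Psi'_\tau=\nu(k_\tau)\Psi_\tau\ad V_\tau-\nu(1)\ad E(c_{-1})\,\Psi_\tau .
\end{equation}

We now argue by induction. We have $\Psi^{(0)}=\pt_\tau^{-1}$. On $\p$ this is determined by the observables $\V_E[\varphi(c_\tau)]=k_\tau\d\varphi(\pt_\tau E)$, and on $\k=[\p,\p]$ it is then determined by the bracket.

Suppose $\Psi^{(0)},\dots,\Psi^{(m)}$ are observable. Below, ``known'' means a Borel function of $(X_0,X_\tau)$ when evaluated at $c^t$. Write
$$G^\vv:=\Psi_\tau\pt_\tau=\Id+\sum_{j\ge1}\vv^jG_j .$$
By Proposition \ref{key}, the covariant derivative of $\Psi^{(m)}$ along $\V_E$ is known. Compose \eqref{laxeq} with $\pt_\tau$ and compare the coefficients of $\vv^m$. Since $\nu=\vv^{-1}+O(\vv)$, the commutator $[G_{m+1},\ad e]$ is known for every $e\in\p_{c_{-1}}$.

As $G^\vv$ is an automorphism, $\log G^\vv$ is a series of derivations, and all derivations of a semisimple algebra are inner. So $G_{m+1}=\ad y+(\text{a polynomial in }G_1,\dots,G_m)$ for some $y\in\g_{c_{-1}}$. Thus $[y,e]$ is known for every $e\in\p_{c_{-1}}$. This determines $y$, because $\p$ generates $\g$ and $\g$ has no centre. Hence $\Psi^{(m+1)}$ is observable.
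\end{proof}

Since $\nabla R=0$, the frame $u_0=U_t(X_0)$ identifies $\g_{X_0(t)}$ with a fixed algebra $\g=\k\oplus\p$, where $\p=\R^n$. Let $b_s:=\int_0^s(\pt_ru_0)^{-1}\circ\d c^t_r$ be the anti-development of $c^t$. Then $G^\vv$ is the value at time $\tau$ of the solution of
\begin{equation}\label{dev}
\d G_s=\lambda(k_s)\,G_s\ad(\circ\d b_s),\qquad G_0=\Id .
\end{equation}
It remains to invert this transform.

\begin{lem}\label{inj}
Consider the law on $C([0,\tau];\p)$ of a Brownian motion with variance $2t$ per unit time. There is a Borel set of full measure on which the map from $b$ to the Taylor coefficients $(G_m(b))_{m\ge1}$ of $G^\vv$ is injective.
\end{lem}

\begin{proof}
(a) \emph{Factorization.} Fix a rational $s\in(0,\tau)$, and substitute $\vv=\zeta^{-1}(1-k_s^2\zeta^{-2})^{-1/2}$ for large $\zeta$. The coefficient $\lambda(k_r)$ becomes
$$\lambda_r(\zeta)=k_r\zeta^{-1}\big(1+(k_r^2-k_s^2)\zeta^{-2}\big)^{-1/2},$$
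with the principal root. Let $\hat\C$ be the Riemann sphere. For $r\le s$ this function is holomorphic on $\Omega^-:=\hat\C\setminus\mathrm i[-1,1]$. For $r\ge s$ it is holomorphic on $\Omega^+:=\hat\C\setminus[-1,1]$.

Let $G^-(\zeta)$ and $G^+(\zeta)$ be the terminal values of the solutions of \eqref{dev} with coefficient $\lambda_r(\zeta)$ over $[0,s]$ and $[s,\tau]$, each started from $\Id$. Their Picard series converge in $L^2$, locally uniformly in $\zeta$, so $G^\pm$ have versions holomorphic on $\Omega^\pm$. Almost surely the following hold.
\begin{enumerate}
\item[(i)] $G^-G^+=G^{\vv(\zeta)}$ near $\infty$, and $G^-=\Id+\zeta^{-1}\ad\int_0^sk\,\d b+O(\zeta^{-2})$.
\item[(ii)] $G^\pm$ preserve the Killing form and the ideals $\g^\C_c$, $\g^\C_{nc}$. In particular $|(G^-)^{-1}|\le C|G^-|$.
\item[(iii)] For real $\zeta\ne0$, $G^-$ is unitary on $\g_c^\C$. For imaginary $\zeta\ne0$, $G^+$ is unitary on $\g_{nc}^\C$.
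\end{enumerate}
Indeed, in (iii) the coefficient $\lambda_r$ is real in the first case and imaginary in the second.

(b) \emph{Growth at $0$.} For $|\zeta|\le1$ off the axes,
$$\int_0^s|\lambda_r(\zeta)|^2\d r\le\frac12\int_0^1\frac{\d y}{|\zeta^2+y|}\le\log\frac3{|\mathrm{Im}\,\zeta^2|}.$$
It\^o's formula and Gronwall's lemma give $\EE|G^-(\zeta)|^2\le C|\mathrm{Im}\,\zeta^2|^{-q}$ for some $q\ge1$. With $p:=1/q$, Jensen's inequality yields $\EE|G^-(\zeta)|^p\le C|\mathrm{Im}\,\zeta^2|^{-1/2}$. Hence $\EE\int_0^{2\pi}|G^-(2^{-j}\e^{\mathrm i\theta})|^p\d\theta\le C2^j$. Summing over $j$ with weights $4^{-j}$, we get almost surely
\begin{equation}\label{grow}
\sup_{j\ge1}4^{-j}\int_0^{2\pi}|G^-(2^{-j}\e^{\mathrm i\theta})|^p\,\d\theta<\infty .
\end{equation}

(c) \emph{Uniqueness.} Take a Borel set of full measure on which (i)--(iii) and \eqref{grow} hold for every rational $s$. Let $b,\tilde b$ be two of its points with the same Taylor coefficients. By (i),
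$$\Xi:=(\tilde G^-)^{-1}G^-=\tilde G^+(G^+)^{-1}$$
near $\infty$, and therefore on the connected set $\Omega^-\cap\Omega^+$. The two expressions together define a holomorphic function $\Xi$ on $\Omega^-\cup\Omega^+=\hat\C\setminus\{0\}$.

By (ii), \eqref{grow} and the Cauchy-Schwarz inequality, the mean of $|\Xi|^{p/2}$ on the circle $|\zeta|=2^{-j}$ is at most $C4^j$. This function is subharmonic, so the Poisson formula gives $|\Xi|^{p/2}\le C4^j$ on $|\zeta|=2^{1-j}$. By Cauchy's estimates, $\Xi$ is a polynomial in $\zeta^{-1}$.

By (iii), its restriction to $\g_c^\C$ is bounded on the real axis, and its restriction to $\g_{nc}^\C$ is bounded on the imaginary axis. Both are therefore constant, and $\Xi\equiv\Xi(\infty)=\Id$. So $G^-=\tilde G^-$, and (i) gives $\int_0^sk\,\d b=\int_0^sk\,\d\tilde b$. This holds for every rational $s\in(0,\tau)$, whence $b=\tilde b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
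Fix $t\in(0,1)$. Over a closed manifold, \eqref{sde} shows that the anti-development $b$ of $c^t$ is a Brownian motion with variance $2t$ per unit time, plus an adapted drift whose derivative is a.s.\ square integrable. The law of such a process is absolutely continuous with respect to that of the Brownian motion \cite[Chapter 7]{LS}. By Lemma \ref{loc}, this absolute continuity holds for our $M$ as well.

By Lemma \ref{inj} and the Lusin-Souslin theorem, $b$ is a.s.\ a Borel function of $(G_m)_{m\ge1}$. By Lemma \ref{lax}, it is then a Borel function of $(X_0,X_\tau)$. So is the curve $(X_s(t))_{0\le s\le\tau}$, which is the development of $b$ from the frame $U_t(X_0)$. Finally let $t$ run over the rationals of $(0,1)$, and use the continuity of $X_s(t)$ in $(s,t)$.
\end{proof}

\section{Appendix}

Put $\rho(\gamma):=\sup_td_M(o,\gamma(t))$. Given $\varrho>0$, we can construct a closed manifold $M'$ containing an isometric copy of the ball $B(o,\varrho+\|h\|_\H+2)$. It suffices to double a larger smooth domain and to smooth the metric outside the ball. Objects over $M'$ are marked with a prime. The next lemma follows the cut-off method of \cite{CW}.

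\begin{lem}\label{loc}
The laws of $(Y_s)_{s\in I}$ and $(Y'_s)_{s\in I}$ agree on the event $\{\sup_{0\le s\le\tau}\rho(X_s)\le\varrho\}$. The probability of this event tends to $1$ as $\varrho\to\infty$.
\end{lem}

\begin{proof}
The second assertion holds because $X$ is conservative and continuous.

On $\{\rho<\varrho+2\}$ the measures $\mu,\mu'$ agree, and so do the horizontal lifts. Take $l\in C_0^\infty((-1,\varrho+1))$ with $l=1$ on $[0,\varrho]$. By \cite[Lemma 2.1]{CW} and its proof, $l(\rho)$ belongs to $\D(\E)$ and has bounded gradient. This gradient is a weak limit of the gradients of $l(\max_{i\le m}d_M(o,\gamma(t_i)))$, so it agrees with its primed version on $\{\rho<\varrho+2\}$. By locality both vanish on $\{\rho>\varrho+1\}$.

Let $\D_\varrho:=\{F\in\D(\E):F=0\text{ a.e.\ on }\{\rho>\varrho\}\}$. If $F\in\D_\varrho$ and cylinder functions $F_j$ tend to $F$ in $\D(\E)$, then $F_jl(\rho)\to F$ in $\D(\E)$. These products and their differences have the same norms in $\D(\E)$ and in $\D(\E')$. Arguing in both directions, we get $(\E,\D_\varrho)=(\E',\D'_\varrho)$.

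This form is the increasing limit, as $j\to\infty$, of $\E(F,F)+j\int_{\{\rho>\varrho\}}F^2\d\mu$. By monotone convergence of closed forms \cite{S} and the Feynman-Kac formula, its semigroup is
$$F\mapsto\EE\big[F(X_s)1_{\{\rho(X_r)\le\varrho\text{ for a.e.\ }r\le s\}}\,\big|\,X_0\big].$$
By continuity, ``a.e.\ $r$'' can be replaced by ``all $r$''. So $X$ and $X'$ have the same law when killed on leaving $\{\rho\le\varrho\}$.

Finally, $\Phi^{\vv h}$ moves each point of a path by at most $|\vv|\,\|h\|_\H$. Equation \eqref{flow} is adapted in $t$, and its solution is unique up to any exit time of the path from a ball. Hence the flows over $M$ and $M'$ agree on $\{\rho\le\varrho\}$ for $|\vv|\le1$, cf.\ \cite{HO}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AE} S. Aida and K. D. Elworthy, \emph{Differential calculus on path and loop spaces I}, C. R. Acad. Sci. Paris S\'er. I 321 (1995), 97--102.
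\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, Lecture Notes in Math. 1123 (1985), 177--206.
\bibitem{BB} F. Baudoin and M. Bonnefont, \emph{Reverse Poincar\'e inequalities, isoperimetry, and Riesz transforms in Carnot groups}, Nonlinear Anal. 131 (2016), 48--59.
\bibitem{BZ} V. A. Belinskii and V. E. Zakharov, \emph{Integration of the Einstein equations by means of the inverse scattering problem technique and construction of exact soliton solutions}, Sov. Phys. JETP 48 (1978), 985--994.
\bibitem{CHL} M. Capitaine, E. P. Hsu and M. Ledoux, \emph{Martingale representation and a simple proof of logarithmic Sobolev inequalities on path spaces}, Electron. Comm. Probab. 2 (1997), 71--81.
\bibitem{CW} X. Chen and B. Wu, \emph{Functional inequality on path space over a non-compact Riemannian manifold}, arXiv:1307.4482; J. Funct. Anal. 266 (2014).
\bibitem{CM1} A. B. Cruzeiro and P. Malliavin, \emph{Renormalized differential geometry on path space: structural equation, curvature}, J. Funct. Anal. 139 (1996), 119--181.
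\bibitem{CM2} A. B. Cruzeiro and P. Malliavin, \emph{Frame bundle of Riemannian path space and Ricci tensor in adapted differential geometry}, J. Funct. Anal. 177 (2000), 219--253.
\bibitem{CM3} A. B. Cruzeiro and P. Malliavin, \emph{Stochastic calculus of variations and Harnack inequality on Riemannian path spaces}, C. R. Acad. Sci. Paris S\'er. I 335 (2002), 817--820.
\bibitem{CZ} A. B. Cruzeiro and X. Zhang, \emph{Finite dimensional approximation of Riemannian path space geometry}, J. Funct. Anal. 205 (2003), 206--270.
\bibitem{D1} B. K. Driver, \emph{A Cameron-Martin type quasi-invariance theorem for Brownian motion on a compact Riemannian manifold}, J. Funct. Anal. 110 (1992), 272--376.
\bibitem{D2} B. K. Driver, \emph{The Lie bracket of adapted vector fields on Wiener spaces}, Appl. Math. Optim. 39 (1999), 179--210.
\bibitem{DM} B. K. Driver and T. Melcher, \emph{Hypoelliptic heat kernel inequalities on the Heisenberg group}, J. Funct. Anal. 221 (2005), 340--365.
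\bibitem{DR} B. K. Driver and M. R\"ockner, \emph{Construction of diffusions on path and loop spaces of compact Riemannian manifolds}, C. R. Acad. Sci. Paris S\'er. I 315 (1992), 603--608.
\bibitem{ES} O. Enchev and D. W. Stroock, \emph{Towards a Riemannian geometry on the path space over a Riemannian manifold}, J. Funct. Anal. 134 (1995), 392--416.
\bibitem{F} S. Fang, \emph{In\'egalit\'e du type de Poincar\'e sur l'espace des chemins riemanniens}, C. R. Acad. Sci. Paris S\'er. I 318 (1994), 257--260.
\bibitem{FS} P. Friz and A. Shekhar, \emph{Doob-Meyer for rough paths}, Bull. Inst. Math. Acad. Sin. 8 (2013), 73--84.
\bibitem{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.
\bibitem{HK} R. Hermann and A. J. Krener, \emph{Nonlinear controllability and observability}, IEEE Trans. Automat. Control 22 (1977), 728--740.
\bibitem{Hsu1} E. P. Hsu, \emph{Quasi-invariance of the Wiener measure on the path space over a compact Riemannian manifold}, J. Funct. Anal. 134 (1995), 417--450.
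\bibitem{Hsu3} E. P. Hsu, \emph{Logarithmic Sobolev inequalities on path spaces over Riemannian manifolds}, Comm. Math. Phys. 189 (1997), 9--16.
\bibitem{Hsu2} E. P. Hsu, \emph{Stochastic Analysis on Manifolds}, Amer. Math. Soc., 2002.
\bibitem{HO} E. P. Hsu and C. Ouyang, \emph{Quasi-invariance of the Wiener measure on the path space over a complete Riemannian manifold}, J. Funct. Anal. 257 (2009), 1379--1395.
\bibitem{K} T. Kazumi, \emph{Le processus d'Ornstein-Uhlenbeck sur l'espace des chemins riemanniens et le probl\`eme des martingales}, J. Funct. Anal. 144 (1997), 20--45.
\bibitem{LQ} Y. Le Jan and Z. Qian, \emph{Stratonovich's signatures of Brownian motion determine Brownian sample paths}, Probab. Theory Related Fields 157 (2013), 209--223.
\bibitem{LS} R. S. Liptser and A. N. Shiryaev, \emph{Statistics of Random Processes I}, Springer, 2001.
\bibitem{Na} A. Naber, \emph{Characterizations of bounded Ricci curvature on smooth and nonsmooth spaces}, arXiv:1306.6512.
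\bibitem{No} J. R. Norris, \emph{Twisted sheets}, J. Funct. Anal. 132 (1995), 273--334.
\bibitem{P} K. Pohlmeyer, \emph{Integrable Hamiltonian systems and interactions through quadratic constraints}, Comm. Math. Phys. 46 (1976), 207--221.
\bibitem{RS} L. Rizzi and G. Stefani, \emph{Failure of curvature-dimension conditions on sub-Riemannian manifolds via tangent isometries}, J. Funct. Anal. 285 (2023), 110099.
\bibitem{S} B. Simon, \emph{A canonical decomposition for quadratic forms with applications to monotone convergence theorems}, J. Funct. Anal. 28 (1978), 377--385.
\bibitem{W1} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields 109 (1997), 417--424.
\bibitem{W2} F.-Y. Wang, \emph{Weak Poincar\'e inequalities on path spaces}, Int. Math. Res. Not. (2004), 90--108.
\bibitem{W3} F.-Y. Wang, \emph{Harnack inequalities on manifolds with boundary and applications}, J. Math. Pures Appl. 94 (2010), 304--321.
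\end{thebibliography}
\end{document}
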